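\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate,numberwithinsect]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\title{Short proofs for the power and the limits of FC}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Finite Model Theory}
\keywords{word equations, descriptive complexity, inexpressibility}

\newcommand{\FC}{\mathsf{FC}}
\newcommand{\FCreg}{\mathsf{FC}[\mathsf{REG}]}
\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\dtc}{\mathsf{dtc}}
\newcommand{\tc}{\mathsf{tc}}
\newcommand{\lfp}{\mathsf{lfp}}
\newcommand{\pfp}{\mathsf{pfp}}
\newcommand{\sv}{\mathfrak{u}}
\newcommand{\weq}{\mathbin{\dot{=}}}
\newcommand{\rin}{\mathbin{\dot{\in}}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{:=}
\newcommand{\blank}{\square}
\newcommand{\row}{\mathsf{row}}
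\newcommand{\finit}{\mathsf{init}}
\newcommand{\fnext}{\mathsf{next}}
\newcommand{\fstep}{\mathsf{step}}
\newcommand{\nx}{\mathbf{x}}
\newcommand{\ny}{\mathbf{y}}
\newcommand{\np}{\mathbf{p}}
\newcommand{\nc}{\mathbf{c}}
\newcommand{\ns}{\mathbf{s}}
\newcommand{\nt}{\mathbf{t}}
\let\phi\varphi

\begin{document}
\maketitle

\begin{abstract}
We give short, direct proofs of two theorems of Freydenberger and Peterfreund on $\FC$, the first-order logic of concatenation over the factors of a word. The first states that transitive closure and fixed point operators make $\FC$ capture $\cc{L}$, $\cc{NL}$, $\cc{P}$, and $\cc{PSPACE}$. We obtain all four cases from one encoding of numbers, and both fixed point cases from one update formula, without using any earlier capturing result.

The second states that $\FC$ with regular constraints cannot compare lengths. We prove it with a single induction on formulas, which needs no second logic, no games, no composition theorem, and no elimination of constraints.
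\end{abstract}

\section{Introduction}\label{sec:intro}
This paper simplifies the proofs of what the logic $\FC$ can express with iteration, and of what it cannot express without it. Freydenberger and Peterfreund~\cite{FP} introduced $\FC$ as a logic whose atoms are word equations and whose variables range over the factors of an input word. They do not label one result as the main theorem. We prove the capturing theorem that their abstract highlights \cite[Theorem~4.9]{FP}, and also the inexpressibility theorem with which their paper culminates \cite[Theorem~5.14]{FP}.

\subparagraph*{Capturing complexity classes}
On ordered structures, first-order logic with closure or fixed point operators captures $\cc{L}$, $\cc{NL}$, $\cc{P}$, and $\cc{PSPACE}$~\cite{AV,Imm86,Imm87,Var}. Given a successor relation, existential formulas suffice for $\cc{P}$~\cite{BG,Gra,Pap85}. Such theorems can be transferred to other formalisms, as was done for recursive spanners in~\cite{PCFK}, but this leaves the simulation of machines inside the cited result.

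The direct proof for $\FC$ in~\cite{FP} has two separate parts. For $\cc{L}$ and $\cc{NL}$, it imports the characterization by multi-head automata, which also appear in later work on $\FC$-Datalog~\cite{BDF}. For $\cc{P}$, it outlines a formula that maintains four kinds of records and uses an inequality test on tuples to copy the untouched tape cells. The case of $\cc{PSPACE}$ is sketched as a variant.

Our proof uses one list of five formulas for numbers in all four cases. The fixed points hold one kind of record, and a single formula updates it for both $\cc{P}$ and $\cc{PSPACE}$. Multi-head automata and the inequality test disappear. The gain lies in the choice of tools, which are themselves known: prefixes as digits~\cite{FP}, counters as stacks~\cite{Min}, the local rule of a computation table~\cite{Pap94}, and detecting the empty first stage of a partial fixed point (see e.\,g.~\cite{EF}).

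\subparagraph*{Inexpressibility}
To show that equal length is inexpressible, \cite{FP} translates $\FC$ into a logic on positions, rewrites $\ta^m\tb^n$ as a disjoint union of two structures, and applies the Feferman--Vaught theorem. Regular constraints are removed in a separate step, using commuting words and a result on bounded languages from~\cite{Fre}. Thompson and Freydenberger~\cite{TF} later developed a more general method. It composes strategies in Ehrenfeucht--Fra\"iss\'e games, starts from the semilinearity of unary $\FC$-languages, and also treats the constraints separately. Constraints cannot just be dropped, as they do add expressive power~\cite{TSF}.

We keep the test words $\ta^m\tb^n$ and the final counting step of~\cite{FP}, and replace everything else with one induction. The key observation is that the factors of $\ta^m\tb^n$ form a \emph{product}: each is a factor of $\ta^m$ followed by a factor of $\tb^n$. Hence, there is no need to move to positions, and regular constraints become a base case of one sentence. The quantifier step is the classical one for products~\cite{FV,Mos}, phrased as a count of rows in the manner of Myhill and Nerode, and we prove it in full.

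\section{Preliminaries}\label{sec:prelim}
Fix a finite alphabet $\Sigma$ with distinct letters $\ta,\tb$, and an infinite set $\Xi$ of variables that contains the \emph{universe variable} $\sv$. We write $\eps$ for the empty word, and $v\sqsubseteq w$ if $v$ is a factor of $w$. A \emph{substitution} is a map $\sigma\colon\Xi\to\Sigma^*$ with $\sigma(x)\sqsubseteq\sigma(\sv)$ for all $x$. It extends to a morphism on $(\Sigma\cup\Xi)^*$ that fixes all letters. Changing its value on $x$ to $v$ yields $\sigma_{x\mapsto v}$.

\subparagraph*{The logic}
The atoms of $\FC$ are the equations $x\weq\eta$ with $x\in\Xi$ and $\eta\in(\Sigma\cup\Xi)^*$, where $\sigma\models x\weq\eta$ if $\sigma(x)=\sigma(\eta)$. Formulas are built with $\land,\lor,\neg,\exists,\forall$. Quantifiers range over the factors of $\sigma(\sv)$ and never bind $\sv$. The logic $\FCreg$ also has atoms $x\rin\alpha$ for regular expressions $\alpha$, which hold if $\sigma(x)$ matches $\alpha$. A formula is \emph{existential-positive} if it contains neither $\neg$ nor $\forall$. A \emph{sentence} has no unbound variable besides $\sv$, and it \emph{defines} the language of those values of $\sv$ that make it true.

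\subparagraph*{Operators}
Let $\vec x,\vec y,\vec s,\vec t$ be $k$-tuples of variables. A formula $\phi(\vec x,\vec y)$ defines a directed graph on $k$-tuples of factors, and $[\tc\,\vec x,\vec y\colon\phi](\vec s,\vec t)$ states that this graph has a path, possibly of length zero, from $\vec s$ to $\vec t$. For $\dtc$, every edge of the path must be the only edge that leaves its start node.

A formula $\phi(\vec x)$ with a $k$-ary relation symbol $R$ defines a sequence of \emph{stages}: $R_0\df\emptyset$, and $R_{i+1}$ is the relation that $\phi$ defines when $R$ is read as $R_i$. Then $[\pfp\,\vec x,R\colon\phi](\vec s)$ states that the stages become constant and that their limit contains $\vec s$. For $\lfp$, the body $\phi$ must be existential-positive, so that the stages increase to the least fixed point.\footnote{In~\cite{FP}, further free variables of the body are projected away while the stages are computed, and the body is then evaluated once more on the result. This convention does not affect our proofs. The upper bounds apply unchanged, and the fixed points that we construct converge and have no further free variables.} For each operator $\mathsf{op}$, the logic $\FC^{\mathsf{op}}$ extends $\FC$ with $\mathsf{op}$, allowing nesting.

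\section{Iteration and complexity classes}\label{sec:iter}
A logic \emph{captures} a class if its sentences define exactly the languages of that class.

\begin{theorem}[label=thm:capture,restate=restateCapture]
The logics $\FC^{\dtc}$, $\FC^{\tc}$, $\FC^{\lfp}$, and $\FC^{\pfp}$ capture, in this order, $\cc{L}$, $\cc{NL}$, $\cc{P}$, and $\cc{PSPACE}$. One occurrence of the operator suffices. The sentence can be chosen existential-positive in the first three cases, and existential-positive up to one negated atom in the last.
\end{theorem}

The proof (\cref{app:capture}) reads a $d$-tuple of prefixes of $w$ as a $d$-digit number in base $|w|+1$, with the least significant digit first.

\begin{example}
For $w=\mathtt{aba}$ and $d=2$, the tuples $(\mathtt{ab},\ta)$, $(\mathtt{aba},\ta)$, and $(\eps,\mathtt{ab})$ are the numbers $6$, $7$, and $8$. To increment a number, we reset its initial digits that equal $w$ and append a letter to the next digit.
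\end{example}

A configuration in logarithmic space is then a tuple of numbers, and acceptance is reachability. A configuration in polynomial space is a binary relation on numbers, and one formula computes its successor. A partial fixed point overwrites the configuration, while a least fixed point stores it with a time stamp.

Beyond standard normal forms for Turing machines, the proof imports only the theorem that $\cc{NL}$ is closed under complement~\cite{Imm88,Sze}. As in~\cite{FP}, this serves only to evaluate negations in $\FC^{\tc}$.

\subparagraph*{The role of negation}
A remark after Theorem~4.9 in~\cite{FP} asserts that existential-positive formulas suffice. \cref{thm:capture} confirms this for $\dtc$, $\tc$, and $\lfp$, and for the part of the $\pfp$-sentence that lies outside the operator. If the remark is meant to include the body of $\pfp$, it is equivalent to $\cc{P}=\cc{PSPACE}$:

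\begin{proposition}[label=prop:positive,restate=restatePositive]
The existential-positive fragment of $\FC^{\pfp}$ captures $\cc{P}$.
\end{proposition}

Thus, the single negation in \cref{thm:capture} is necessary unless these classes coincide.

\section{Inexpressibility}\label{sec:inex}
Let $S_\ta$ be the set of substitutions $\sigma$ with $\sigma(\sv)\in\ta^*$, and define $S_\tb$ analogously. Our starting point is that
\begin{equation}\label{eq:product}
\{v\mid v\sqsubseteq\ta^m\tb^n\}=\{st\mid s\sqsubseteq\ta^m,\ t\sqsubseteq\tb^n\}.
\end{equation}
In particular, any $\sigma\in S_\ta$ and $\tau\in S_\tb$ combine into a substitution $\sigma\odot\tau$ that maps each variable $x$ to $\sigma(x)\tau(x)$. This allows us to view a formula as a Boolean matrix with rows indexed by $S_\ta$ and columns indexed by $S_\tb$.

\begin{definition}
The \emph{rows} of $\phi\in\FCreg$ are the sets $\row_\phi(\sigma)\df\{\tau\in S_\tb\mid\sigma\odot\tau\models\phi\}$ for $\sigma\in S_\ta$.
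\end{definition}

\begin{example}
The equation $x\weq yz$ has three rows. If $\sigma$ does not solve it, the row of $\sigma$ is empty. If $\sigma$ solves it and $\sigma(z)=\eps$, the row consists of all solutions $\tau\in S_\tb$. Otherwise, it consists of those solutions that have $\tau(y)=\eps$.
\end{example}

\begin{lemma}[label=lem:rows,restate=restateRows]
Every $\FCreg$-formula has only finitely many distinct rows.
\end{lemma}

In contrast, comparing lengths produces an infinite identity submatrix. This gives us Theorem~5.14 and Lemma~5.13 of~\cite{FP} at once.

\begin{theorem}[label=thm:length,restate=restateLength]
No $\FCreg$-formula $\phi(x,y)$ is satisfied by exactly the substitutions $\sigma$ with $|\sigma(x)|=|\sigma(y)|$. No $\FCreg$-sentence defines $\{\ta^n\tb^n\mid n\geq1\}$.
\end{theorem}

The proofs (\cref{app:inex}) use no outside result except that every regular language has a deterministic finite automaton.

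\section{Conclusions and future work}
Both theorems rest on elementary properties of the set of factors. The prefixes of a word provide digits, and iteration needs nothing more to simulate machines. The factors of $\ta^m\tb^n$ form a product, and a formula without iteration passes only a bounded amount of information between its two components.

\subparagraph*{Beyond two blocks}
\cref{lem:rows} does not replace the more general tools of~\cite{TF}. Its analog fails if the two parts share long factors: on the words $\ta^m\tb\cdot\ta^n$, the sentence $\exists x\colon\sv\weq x\tb x$ tests whether $m=n$. It would be useful to know for which pairs of languages the number of rows stays finite.

\appendix
\section{Appendix for Section~\ref{sec:iter}}
\subsection{Proof of Theorem~\ref{thm:capture}}\label{app:capture}
\restateCapture*
\begin{proof}
Let $w$ be the input word and $n\df|w|$. We first turn machines into sentences. It suffices to do this for $w\neq\eps$: afterwards, we conjoin $\exists z\colon\bigvee_{a\in\Sigma}\sv\weq az$, and add the disjunct $\sv\weq\eps$ if the machine accepts $\eps$.

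\proofsubparagraph{Numbers}
Let $N\df(n+1)^d$, where the constant $d$ depends on the machine. As $n\geq1$, we can make $N$ exceed any given polynomial in $n$. A \emph{number} is a tuple $\nx=(x_1,\dots,x_d)$ of prefixes of $w$, with value $\sum_i|x_i|(n+1)^{i-1}$. Each value in $\{0,\dots,N-1\}$ belongs to exactly one number. Let $w[p]$ be the symbol at position $p$ of $w\blank\blank\cdots$, counting from $0$, where $\blank\notin\Sigma$ is the blank. For $a\in\Sigma$, define
\begin{align*}
(\nx=0)&\df\textstyle\bigwedge_i x_i\weq\eps,\\
(\nx=N-1)&\df\textstyle\bigwedge_i \sv\weq x_i,\\
(\ny=\nx+1)&\df\textstyle\bigvee_i\bigvee_{b\in\Sigma}\bigl(\bigwedge_{j<i}(\sv\weq x_j\land y_j\weq\eps)\land y_i\weq x_ib\land\bigwedge_{j>i}y_j\weq x_j\bigr),\\
(w[\nx]=a)&\df\textstyle(\exists z\colon\sv\weq x_1az)\land\bigwedge_{i>1}x_i\weq\eps,\\
(w[\nx]=\blank)&\df\textstyle\sv\weq x_1\lor\bigvee_{i>1}\bigvee_{b\in\Sigma}\exists z\colon x_i\weq bz.
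\end{align*}
Equality of numbers is equality of all digits. To each of these formulas, we conjoin $\exists z\colon\sv\weq vz$ for each of its digits $v$, so that it holds only for numbers. Constants and terms like $\nx-2$ abbreviate existentially quantified chains of successors, and an atom is false if one of its terms is out of range. All of this is existential-positive. We identify states and tape symbols with constants, taking $d$ large enough for them to fit.

\proofsubparagraph{Closures}
Consider a Turing machine that uses $O(\log n)$ cells of a binary work tape, initially all $0$. Its input head ranges over the positions $0,\dots,n$ and can detect position~$0$. We simulate it with four counters. One holds the position of the input head. Two hold the work tape, cut just before its head, as stacks of bits whose top is the least significant bit. Each step of the machine pops and pushes bits, that is, it halves with remainder, or doubles and adds a bit. To double a counter, we empty it into the fourth counter, adding two for each unit removed, and then move the result back. To halve it, we add one for every two units removed and keep the remainder in the state.

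All counters are polynomially bounded, so they stay below $N$ for a suitable $d$. A configuration is a tuple $X$ of five numbers: the state and the counters. A transition checks the state and conditions of the form $\nx=0$, $\exists\ny\colon\nx=\ny+1$, or $w[\nx]=a$ with $a\in\Sigma\cup\{\blank\}$. It then sets the state and adds $-1$, $0$, or $1$ to each counter. Hence, it is described by a conjunction of the formulas above. Let $\fstep(X,Y)$ be the disjunction over all transitions. If $0$ is the initial state, $1$ is the accepting state, and $\ny$ is the state in $Y$, acceptance is expressed by
\[
\exists X,Y\colon\bigl(X=(0,0,0,0,0)\land\ny=1\land[\tc\,X,Y\colon\fstep](X,Y)\bigr).
\]
This covers $\cc{NL}$. If the Turing machine is deterministic, so is the counter machine. As each value has only one representation, every $X$ then has at most one successor, and we can replace $\tc$ with $\dtc$. This covers $\cc{L}$.

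\proofsubparagraph{Fixed points}
Consider a deterministic one-tape machine that uses polynomial space and always halts, with states $Q$ and tape alphabet $\Gamma$. It starts in state $q_0$ on the blank before its input and never moves left of that cell. We write its configurations $C_0,C_1,\dots$ as words of length $N$ over $\Delta\df\Gamma\cup(Q\times\Gamma)$, where
\[
C_0=\blank\,(q_0,\blank)\,w\,\blank\cdots\blank
\]
and the halting configuration repeats forever. For large enough $d$, the cells $0$ and $N-1$ always contain $\blank$. Every other cell obeys $C_{t+1}[p]=f(C_t[p-1],C_t[p],C_t[p+1])$ for a fixed $f\colon\Delta^3\to\Delta$, as the head moves by at most one cell. We identify $C_t$ with the relation $\{(p,C_t[p])\mid 0\leq p<N\}$ and define
\begin{align*}
\finit(\np,\nc)\df{}&(\np=0\land\nc=\blank)\lor(\np=1\land\nc=(q_0,\blank))\\
&\lor\textstyle\bigvee_{a\in\Sigma\cup\{\blank\}}(w[\np-2]=a\land\nc=a),\\
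\fnext_R(\np,\nc)\df{}&\bigl((\np=0\lor\np=N-1)\land\nc=\blank\bigr)\\
&\lor\textstyle\bigvee_{\alpha,\beta,\gamma\in\Delta}\bigl(R(\np-1,\alpha)\land R(\np,\beta)\land R(\np+1,\gamma)\land\nc=f(\alpha,\beta,\gamma)\bigr).
\end{align*}
Then $\finit$ defines $C_0$. The formula $\fnext_R$ defines $C_{t+1}$ if $R=C_t$, and a subset of $C_0$ if $R=\emptyset$.

For $\cc{PSPACE}$, we take the partial fixed point $R(\np,\nc)$ of
\[
\bigl(\neg R(0,\blank)\land\finit(\np,\nc)\bigr)\lor\fnext_R(\np,\nc),
\]
where the constants $0$ and $\blank$ are quantified outside the negation. As every $C_t$ contains $(0,\blank)$, the stages are $\emptyset,C_0,C_1,\dots$, and their limit is the halting configuration.

For $\cc{P}$, we also choose $N$ larger than the running time, and take the least fixed point $R(\nt,\np,\nc)$ of
\[
\bigl(\nt=0\land\finit(\np,\nc)\bigr)\lor\exists\ns\colon\bigl(\nt=\ns+1\land\fnext_{R(\ns,\cdot,\cdot)}(\np,\nc)\bigr).
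\]
By induction on $t$, every fixed point of this formula has $R(t,\cdot,\cdot)=C_t$ for all $t<N$.

In both cases, the sentence states that the fixed point contains a tuple that satisfies $\bigvee_{\gamma\in\Gamma}\nc=(q_{\mathrm{acc}},\gamma)$, where $q_{\mathrm{acc}}$ is the accepting state.

\proofsubparagraph{Upper bounds}
Conversely, we evaluate a fixed formula by recursion on its structure, storing each factor as two pointers into $w$. Equations are checked letter by letter, and quantifiers loop over all pairs of pointers. Both take logarithmic space. Boolean connectives preserve each of the four classes, where negation for $\cc{NL}$ uses~\cite{Imm88,Sze}.

An operator works on at most $K\df(n+1)^{2k}$ tuples. For $\tc$, we guess a path of at most $K$ edges and verify one edge at a time. For $\dtc$, we instead try all candidates for the next node, comparing them as tuples of words, and continue only if exactly one is a successor. For fixed points, a stage is a table with at most $K$ entries, and the next stage is found with at most $K$ evaluations of the body. For $\lfp$, the stages increase, so $K$ rounds suffice, which takes polynomial time. For $\pfp$, the stages become constant within $2^K$ rounds or never. Two tables and a round counter fit into polynomial space.
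\end{proof}

\subsection{Proof of Proposition~\ref{prop:positive}}
\restatePositive*
\begin{proof}
By induction, every existential-positive formula is monotone in all its relation symbols. Indeed, $\land$, $\lor$, and $\exists$ preserve monotonicity. If the body of a $\pfp$ is monotone, its stages increase to the least fixed point, and each stage is monotone in the remaining symbols. Hence, $\pfp$ and $\lfp$ agree on this fragment, and the claim follows from \cref{thm:capture}.
\end{proof}

\section{Appendix for Section~\ref{sec:inex}}\label{app:inex}
\subsection{Proof of Lemma~\ref{lem:rows}}
\restateRows*
\begin{proof}
We use induction on formulas, expressing $\lor$ and $\forall$ through $\neg$, $\land$, and $\exists$. In each case, we show that the row of $\sigma$ is determined by data with finitely many possible values.

\proofsubparagraph{Word equations}
Consider $x\weq\eta_1\cdots\eta_k$ with $\eta_i\in\Sigma\cup\Xi$. If it contains a letter other than $\ta$ and $\tb$, all rows are empty. Otherwise, $\sigma\odot\tau$ maps $\eta_i$ to $s_it_i$, where $s_i\in\ta^*$ depends only on $\sigma$, and $t_i\in\tb^*$ only on $\tau$. The equation holds if and only if its sides have equally many $\ta$'s, equally many $\tb$'s, and no $\tb$ precedes an $\ta$ on the right. That is,
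\[
\sigma(x)=s_1\cdots s_k,\qquad\tau(x)=t_1\cdots t_k,\qquad t_i=\eps\text{ or }s_j=\eps\text{ for all }i<j.
\]
Hence, the row is determined by the truth of the first condition and the set $\{j\mid s_j=\eps\}$.

\proofsubparagraph{Regular constraints}
For $x\rin\alpha$, the row is determined by the state that a fixed deterministic finite automaton for $\alpha$ reaches on $\sigma(x)$.

\proofsubparagraph{Connectives}
We have $\row_{\neg\phi}(\sigma)=S_\tb\setminus\row_\phi(\sigma)$ and $\row_{\phi\land\psi}(\sigma)=\row_\phi(\sigma)\cap\row_\psi(\sigma)$.

\proofsubparagraph{Quantifiers}
By~\eqref{eq:product}, we have $\tau\in\row_{\exists x\colon\phi}(\sigma)$ if and only if there are $s\sqsubseteq\sigma(\sv)$ and $t\sqsubseteq\tau(\sv)$ with $\tau_{x\mapsto t}\in\row_\phi(\sigma_{x\mapsto s})$. Hence, the row is determined by $\{\row_\phi(\sigma_{x\mapsto s})\mid s\sqsubseteq\sigma(\sv)\}$, which is a subset of the finite set of rows of $\phi$.
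\end{proof}

\subsection{Proof of Theorem~\ref{thm:length}}
\restateLength*
\begin{proof}
Assume that $\phi$ is such a formula or such a sentence. For $m,n\geq1$, let $\sigma_m$ map $\sv$ and $x$ to $\ta^m$, let $\tau_n$ map $\sv$ and $y$ to $\tb^n$, and let both map all other variables to $\eps$. Then $\sigma_m\odot\tau_n$ maps $(\sv,x,y)$ to $(\ta^m\tb^n,\ta^m,\tb^n)$. Thus, $\tau_n\in\row_\phi(\sigma_m)$ if and only if $m=n$. The rows of $\sigma_1,\sigma_2,\dots$ are therefore pairwise distinct, which contradicts \cref{lem:rows}.
\end{proof}

\end{document}
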